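# The values of $-K^2$ for normal surface singularities: sharp gaps, order type and non-closedness

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be the numerical canonical divisor on the minimal resolution of a normal complex surface singularity. The *numerical index* is the least $r\ge1$ such that $rK$ is integral. Let $S$ be the set of all nonzero values of $-K^2$. Write $S'=S^{(1)}$ for its set of accumulation points, and put $S^{(k+1)}=(S^{(k)})'$.

**Known results.** Chen and Ishii [CI] proved the following.

* $\min S=1/3$, and $S$ satisfies the descending chain condition (Theorems 1.4 and 1.10).
* $S'$ consists of rational numbers and contains all positive integers (Theorem 2.3 and Corollary 2.6).
* $S'\cap[0,1]=\{1-1/m: m\ge2\}\cup\{1\}$ (Proposition 2.8).
* The numerical index is bounded when $-K^2$ is fixed (Theorem 3.6).

Thus
$$\operatorname{gap}(\alpha)=\min\{v\in S: v>\alpha\}-\alpha$$
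is positive, and for $\alpha\in S$ there is a largest numerical index $\operatorname{ind}(\alpha)$ among singularities with $-K^2=\alpha$. The proofs in [CI] pass to subsequences and estimate neither quantity.

For volumes of projective log canonical surfaces, Alexeev and Liu [AL] found accumulation points of every finite order, and Shao [Sh] found one of infinite order. Filipazzi [Fi] proved that the set of log canonical volumes is closed if the coefficient set is closed, satisfies the descending chain condition and contains $1$.

**New results.** The first theorem makes the descending chain condition and the boundedness of the index effective, with the optimal growth rate. Here $\log$ is the natural logarithm.

**Theorem A.**

(i) *Let $\alpha\ge0$ be rational with denominator $q$. Put $n=\lfloor\alpha\rfloor$ and $C_n=(n+3)^{70(n+3)}$. Then*
$$\operatorname{gap}(\alpha)\ge (C_nq)^{-2^{n+2}},\qquad\text{and}\qquad \operatorname{ind}(\alpha)\le (C_nq)^{2^{n+2}}\ \text{ if }\alpha\in S.$$

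(ii) *For all sufficiently large real $\alpha$ and all sufficiently large integers $n$,*
$$\operatorname{gap}(\alpha)\le\exp(-2^{\alpha}/\alpha^{9}),\qquad \operatorname{ind}(n)\ge\exp(2^n/n^9).$$
*Both inequalities are realized by rational singularities.*

*In particular, $\log_2\log(1/\operatorname{gap}(n))$ and $\log_2\log\operatorname{ind}(n)$ both equal $n+O(\log n)$.*

The second theorem identifies the well-ordered set $S$ and extends [CI, Proposition 2.8] to all orders.

**Theorem B.** *For every $k\ge2$,*
$$S^{(k)}\cap[0,k]=\{k-1/m: m\ge1\}\cup\{k\}.$$
*So $\min S^{(k)}=k-1$, and there is no accumulation point of infinite order. For every $k\ge1$ the set $S\cap[0,k)$ has order type $\omega^{k+1}$, and $S$ has order type $\omega^\omega$.*

**Theorem C.** *The set $S$ is neither closed nor closed under addition. For every sufficiently large prime $p$, and every prime $\ell\equiv1\pmod{p^2}$ that is sufficiently large in terms of $p$,*
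$$2-\frac1p-\frac1{p+\ell}\in S'\setminus S.$$

In dimension $d$, the analogue of $-K^2$ is $\operatorname{vol}_\gamma=\limsup_m d!\,\gamma_m/m^d$, where the $\gamma_m$ are Knöller's plurigenera [Fu]. The Chen–Ishii theorem does not extend to it.

**Theorem D.** *For every $d\ge3$, the values of $\operatorname{vol}_\gamma$ on $d$-dimensional normal isolated singularities violate the descending chain condition.*

The examples in Theorem D are not $\mathbb Q$-Gorenstein, and I do not settle the $\mathbb Q$-Gorenstein case.

To my knowledge Theorems A–D are new. The study of $S$ was continued in [CI2] and [I]. I did not have access to those two texts, so I cannot exclude overlap with the qualitative statements here.

Varying the lengths of strings of $(-2)$-curves is the idea of [CI]. Sections 3 and 4 adapt the classical bound for Egyptian fractions and Sylvester's greedy construction. The surface in Section 7 is suggested by Lesieutre's example [Le].

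## 2. Graphs and strings

### Linear algebra

Write $A[y]=y^TAy$. If $A$ is positive definite, then
$$c^TA^{-1}c=\max_y\,(2c\cdot y-A[y]),\tag{1}$$
with unique maximizer $x=A^{-1}c$. Let $A'=A+ww^T/R$ with $R>0$, and put $\delta=w\cdot x$ and $L=R+w^TA^{-1}w$. The Sherman–Morrison formula gives
$$A'^{-1}=A^{-1}-\frac{A^{-1}ww^TA^{-1}}{L},\quad c^TA'^{-1}c=c^TA^{-1}c-\frac{\delta^2}{L},\quad R\det A'=L\det A.\tag{2}$$
If the off-diagonal entries of $A$ are nonpositive, then the entries of $A^{-1}$ are nonnegative. They are positive if the graph of $A$ is connected.

### Graphs

Consider a finite connected multigraph without loops, labelled by integers $b_i\ge1$ and $g_i\ge0$ such that
$$c_i:=b_i-2+2g_i\ge0.$$
Let $M_{ii}=b_i$, and for $i\ne j$ let $-M_{ij}$ be the number of edges between $i$ and $j$. We call this a *graph* if $M$ is positive definite and $c\neq0$.

By plumbing and Grauert's criterion, these are exactly the dual graphs of minimal resolutions with $K\ne0$, where $g_i$ is the arithmetic genus. The coefficient vector of $-K$ is $x=M^{-1}c$, and the *value* of the graph is $v=-K^2=c^TM^{-1}c$.

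A *$(-b)$-vertex* has $b_i=b$ and $g_i=0$. If $c_i=0$, then $i$ is a $(-2)$-vertex. Otherwise $b_i\le c_i+2\le3c_i$. By positive definiteness, every connected set of $(-2)$-vertices forms an ADE diagram.

A *node* is any vertex other than a $(-2)$-vertex of valence two. The edges are partitioned into *strings*: paths between two nodes, possibly equal, with no interior node. The *length* of a string is its number of edges.

### Cutting

To *cut* a set $J$ of strings, delete their edges and interior vertices. The remaining components are the *pieces*. Let $d_i$ be the number of ends of cut strings at the vertex $i$. Let $A$ be the matrix of the remaining multigraph, but with diagonal entries $b_i-d_i$. Then
$$M[y]=A[y]+\sum_{\text{deleted edges }ij}(y_i-y_j)^2.\tag{3}$$

Suppose the string $j\in J$ has length $R_j$ and ends $u,u'$, and put $w_j=e_u-e_{u'}$. Minimizing (3) over the deleted coordinates gives the Schur complement
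$$\widehat M=A+\sum_{j\in J}w_jw_j^T/R_j.\tag{4}$$
Since $c$ vanishes at the deleted vertices, $v=c^T\widehat M^{-1}c$. The interior of a string of length $R$ has determinant $R$, so $\det M=\det\widehat M\cdot\prod_J R_j$.

Let $Z$ be a connected set of vertices of a piece, with indicator vector $z$. Let $p_a(Z)\ge0$ be $\sum_Zg_i$ plus the first Betti number of the induced subgraph of the piece. Directly from the definitions,
$$A[z]=c\cdot z+2-2p_a(Z)-\textstyle\sum_Zd_i.\tag{5}$$

**Lemma 1.** *Put $\kappa=\sum c_i$. Then $\kappa\le v+2$, and there are at most $6(\kappa+1)$ nodes and at most $6(\kappa+1)$ strings.*

*Proof.* Apply (5) to the whole graph with $J=\emptyset$. It gives $M[z]=\kappa+2-2p_a$, so $v\ge\kappa-2$ by (1). For the counts, we may assume there are at least two vertices.

Let $l$ be the number of $(-2)$-leaves. No two of them are adjacent, since $c\ne0$. Lowering $z$ to $1/2$ at these leaves lowers $M[z]$ by $l/2$. Hence $l<2\kappa+4-4\beta$, where $\beta\le p_a$ is the first Betti number.

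There are at most $l+\kappa$ leaves, and $\sum_i(\text{valence}(i)-2)=2\beta-2$. So at most $l+\kappa+2\beta-2$ vertices have valence at least three. The number of nodes is therefore at most
$$2\kappa+2l+2\beta-2\le6\kappa+6-6\beta.$$
The number of strings is the number of nodes plus $\beta-1$. ∎

A *fork* is a $(-2)$-vertex $u$ of valence three adjacent to two $(-2)$-leaves $f_1,f_2$. Its third string is its *stem*. Cutting the stem produces the piece $\{u,f_1,f_2\}$, with quadratic form
$$\tfrac12(y_u-2y_{f_1})^2+\tfrac12(y_u-2y_{f_2})^2.\tag{6}$$
By (1) and (3), $x$ is constant on the stem and takes half that value at $f_1,f_2$. Positive definiteness, $v$ and the numerical index are all independent of the length of the stem. We may therefore restrict to *reduced* graphs, meaning those whose stems have length one.

**Lemma 2.** *In a reduced graph, cut a set $J$ of strings of length at least $T\ge6$. Then*
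$$(w_j\cdot y)^2\le144\,v\,\widehat M[y]\quad(j\in J),\qquad A\ge\bigl(1-144\,v|J|/T\bigr)\widehat M.$$

*Proof.* Let $u$ be an end of a cut string. We first show:

$(*)$ *Either $u$ is a $(-2)$-leaf, or some vertex $i$ with $c_i>0$ is within distance two of $u$.*

Otherwise $u$ is the branch vertex of an ADE diagram that has an arm with at least five vertices. This diagram has type $D$, and its two short arms are leaves of the whole graph. So $u$ is a fork with a long stem, a contradiction.

Put $G=M^{-1}$. Its entries are nonnegative, so $c_i^2G_{ii}\le v$. If $i$ and $j$ are adjacent, then $(MG)_{ij}=0$ gives $b_iG_{ij}\ge G_{jj}$. Together with $G_{ij}^2\le G_{ii}G_{jj}$, this yields $G_{jj}\le b_i^2G_{ii}$. So at distance $0,1,2$ from the support of $c$, the diagonal entries of $G$ are at most $v,9v,36v$ respectively.

Now let $u$ be a $(-2)$-leaf, and let $a$ be the other end of its string, of length $R$. Then $a$ is not a $(-2)$-leaf, so $G_{aa}\le36v$ by $(*)$. The vector $Ge_u$ is linear along the string, and its equation at $u$ reads $G_{uu}=(R+G_{ua})/(R+1)$. Hence $G_{uu}\le1$, or else $G_{uu}\le G_{ua}\le\sqrt{G_{uu}G_{aa}}$.

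Since $v\ge1/3$, we have $G_{uu}\le36v$ in every case. Cauchy–Schwarz gives $y_u^2\le36vM[y]$. Minimizing over the deleted coordinates proves the first inequality, and (4) gives the second. ∎

### Open graphs

An *open graph* $P$ is a connected labelled multigraph as above, with $d_i\ge0$ marked *ends* at each vertex $i$, such that $A=M-\operatorname{diag}(d_i)$ is positive definite. We write
$$G=A^{-1},\qquad x=Gc,\qquad v(P)=c\cdot x,\qquad d_P=\textstyle\sum d_i.$$
If $c\ne0$, there are two ways to turn $P$ into a graph.

*Capping.* Replace each end by two $(-2)$-leaves. Each end adds a form (6) to $A$, so the value and the old coordinates of $x$ are unchanged. Thus $v(P)\in S$.

*Adding a tail.* If $P$ has a single end, at $u$, replace it by a chain of $R-1$ $(-2)$-vertices. The Schur complement is $A+e_ue_u^T/R$. By (2) the value is $v(P)-x_u^2/(R+G_{uu})$, and $x_u>0$. Thus $v(P)\in S'$.

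**Lemma 3.** *Cut $k\ge1$ strings of length at least $6$ in a reduced graph, and suppose that $A$ is positive definite. Let $P$ be a piece.*

(a) *If $d_P\ge3$, then $v(P)\ge4(d_P-2)\ge d_P+1$.*

(b) *If $d_P=2$, then either $v(P)\ge2$, or $P$ is a single $(-3)$-vertex and $v(P)=1$.*

(c) *If $d_P=1$, then either $v(P)\in S'$, or $P$ is a single $(-2)$-leaf and $v(P)=0$.*

*Proof.* (a) Use $y=2z$ in (1), where $Z=P$, and apply (5).

(b) Suppose $v(P)<2$. Let $Z$ be a shortest path in $P$ between its two ends, possibly a single vertex. By (5), $A[z]=c\cdot z-2p_a(Z)>0$. By (1), $v(P)\ge c\cdot z+2p_a(Z)$. Hence $c\cdot z=A[z]=1$ and $p_a(Z)=0$.

If some $u\in P\setminus Z$ were adjacent to $Z$, then $y=2z+e_u$ would give $v(P)\ge2c_u+4-b_u\ge2$. So $P=Z$ is a chain consisting of one $(-3)$-vertex and some $(-2)$-vertices. All of them have valence two in the original graph. The extremities of the chain are nodes, so both are the $(-3)$-vertex.

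(c) If $c\neq0$ on $P$, add a tail. Otherwise apply $(*)$. ∎

In particular, the *excess* $\varepsilon(P)=v(P)-d_P+1$ is nonnegative. The number $\nu$ of pieces is at most $k+1$, and $\sum_P d_P=2k$. Therefore
$$c^TA^{-1}c=2k-\nu+\sum_P\varepsilon(P)\ \ge\ k-1.\tag{7}$$

## 3. Proof of Theorem A(i)

Take a reduced graph of value $v\ge\alpha$. If $v\ge n+1$, then $v-\alpha\ge1/q$ and there is nothing to prove. So assume $v<n+1$.

Put $N=n+3$ and $T=864N^3$. By Lemma 1 there are at most $6N$ nodes and at most $6N$ strings, and every $b_i\le2N$. Let $R_1\le\dots\le R_k$ be the lengths of the strings of length at least $T$.

For $0\le i\le k$, let $A_i$ be the integer matrix obtained by cutting the strings $i+1,\dots,k$. Let $\widehat M_i$ be the corresponding matrix (4). By Lemma 2,
$$(1-1/N)\widehat M_i\le A_i\le\widehat M_i.$$
So $D_i=\det A_i$ is a positive integer, and $F_i=c^TA_i^{-1}c$ satisfies
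$$D_iF_i\in\mathbb Z,\qquad v\le F_i\le \frac{vN}{N-1}<n+2,\qquad F_k=v.$$
Applying (7) to $A_0$ gives $k\le n+2$.

For $y=A_i^{-1}c$ and $l>i$, Lemma 2 gives $(w_l\cdot y)^2\le144v\cdot\frac32F_i\le216N^2$. Use this $y$ in (1) for $\widehat M_i$. We obtain
$$F_i-v\le\sum_{l>i}\frac{(w_l\cdot y)^2}{R_l}\le\frac{216N^3}{R_{i+1}}\qquad(i<k).\tag{8}$$

The determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. Taking as blocks the nodes and the interiors of the strings gives
$$D_i\le(2NT)^{6N}R_1\cdots R_i\le N^{66N}R_1\cdots R_i.$$
Hence $U_i:=C_nqR_1\cdots R_i$ satisfies $U_i\ge432N^3qD_i$.

Let $j$ be the least index such that
$$F_j-v\le\tfrac12(F_j-\alpha).\tag{9}$$
It exists because $k$ is such an index. For $i<j$ we have $F_i>v\ge\alpha$, so
$$F_i-v>\tfrac12(F_i-\alpha)\ge\frac1{2qD_i}.$$
By (8), $R_{i+1}\le U_i$, that is, $U_{i+1}\le U_i^2$. Consequently $U_j\le(C_nq)^{2^{n+2}}$.

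If $v>\alpha$, then (9) gives
$$v-\alpha\ge\tfrac12(F_j-\alpha)\ge\frac1{2qD_j}\ge\frac1{U_j}.$$
This proves the bound on the gap.

If $v=\alpha$, then (9) forces $F_j=v$. By (1) and (3), the vector $x=M^{-1}c$ then restricts to $A_j^{-1}c$ and is constant along the strings $j+1,\dots,k$. So $D_jx$ is integral, and the numerical index is at most $D_j\le U_j$. ∎

## 4. Proof of Theorem A(ii)

### Extensions

Let $P$ be an open graph with an end at $u$. Its *extension of length $R$* replaces this end by a path of $R$ edges leading to a new $(-3)$-vertex $u'$. The interior vertices of the path are $(-2)$-vertices, and $u'$ carries one end.

Cutting the new path gives the matrix $A\oplus(1)$ and the vector $c\oplus1$. Put $D=\det A$, $\delta=x_u-1$ and $L=R+G_{uu}+1$. By (2)–(4), the extension is an open graph with
$$v^{\rm new}=v+1-\frac{\delta^2}L,\quad D^{\rm new}=DL,\quad x^{\rm new}_{u'}=1+\frac\delta L,\quad G^{\rm new}_{u'u'}=1-\frac1L.\tag{10}$$
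On the old vertices, the diagonal entries of $G$ do not increase. If $\delta>0$, neither do the entries of $x$.

### The construction

Let $\alpha$ be large, and put
$$n=\lfloor\alpha\rfloor,\qquad m=\lceil3\log n\rceil,\qquad\mu=m-2,\qquad t=n-4\mu.$$
Let $s\ge1$ be the least integer for which
$$\rho_0:=\frac{s^2}{\mu+s}-(\alpha-n)>0.$$
Then $s\le\sqrt\mu+2$, and minimality gives $\rho_0\le2s/\mu$. For large $n$ we therefore have $\rho_0\le1/27$, $s+2\le\mu$ and $t\ge m$.

Let $P_0$ be a single $(-b)$-vertex $o$ with $m$ ends, where $b=2\mu+s+2$. Its determinant and value are
$$D_0=\mu+s,\qquad v_0=\frac{(2\mu+s)^2}{\mu+s}=4\mu+\frac{s^2}{\mu+s}.$$

Regard the ends as the tips of $m$ arms. For $1\le i\le t$, obtain $P_i$ from $P_{i-1}$ by extending arm number $i \bmod m$. Let $\delta_i,L_i$ be the numbers in (10) for this step, and let $v_i,D_i$ be the value and determinant of $P_i$. Choose the length $R_i$ to be the least positive integer such that
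$$\rho_i:=v_i+t-i-\alpha=\rho_{i-1}-\delta_i^2/L_i>0.$$
At every end $G_{uu}\le1$, so $R_i+1<L_i\le R_i+2$. Put $\Pi_i=L_1\cdots L_i$, with $\Pi_i=1$ for $i\le0$.

### Estimate for $\delta_i$

We claim that
$$\frac1{3\Pi_{i-m}}\le\delta_i<1.\tag{11}$$
In each $P_i$ the all-ones vector satisfies $A\mathbf 1=c-\mu e_o$. Hence $x-\mathbf 1=\mu Ge_o$ has positive entries, and
$$x_o-1=\mu G_{oo}\ge\mu/b\ge1/3.$$
Initially $x_o-1=\mu/(\mu+s)<1$. The upper bound in (11) now follows from (10) and the monotonicity of $x$.

On an arm, $x-\mathbf 1$ is the unique solution of a homogeneous linear system with boundary value $x_o-1$. So the ratio $(x_u-1)/(x_o-1)$ at its tip $u$ depends only on that arm. The ratio starts at $1$. Extending the arm multiplies it by at least $1/L$, by (10) and because $x_o$ does not increase. The earlier extensions of the arm used at step $i$ took place at steps $i-m,i-2m,\dots$. This proves (11).

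### Growth

Put $\theta=2-1/n$. Then $\theta^{m-1}\ge2n$ for large $n$. We prove by induction on $i\geq 1$ that
$$L_i>3\Pi_{i-1}^{1-1/n},\qquad R_i\ge2,\qquad\rho_i\le\rho_{i-1}/L_i.\tag{12}$$

Assume (12) for all smaller indices. Then $\rho_{i-1}\le\rho_0/\Pi_{i-1}$. Also $\Pi_j\ge\Pi_{j-1}^{\theta}$ for $j<i$, so $\Pi_{i-m}^2\le\Pi_{i-1}^{1/n}$. By (11),
$$L_i>\frac{\delta_i^2}{\rho_{i-1}}\ge\frac{\Pi_{i-1}}{9\rho_0\Pi_{i-m}^2}\ge3\Pi_{i-1}^{1-1/n}.$$
In particular $L_i>3$, so $R_i\ge2$. Minimality of $R_i$ now gives $\delta_i^2\ge(L_i-1)\rho_{i-1}$, which is the last inequality in (12).

It follows that $\log\Pi_i\ge\theta^{i-1}\ge2^{i-2}$ for $1\le i\le t$. Since $t\ge n-12\log n+4$ and $12\log2<9$, we have $2^{t-4}\ge2^n/n^9$. Capping $P_t$ shows that $v_t\in S$, and
$$0<v_t-\alpha=\rho_t\le\exp(-2^{t-2})\le\exp(-2^\alpha/\alpha^9).$$

### The index

Now let $\alpha=n$. Then $s=1$ and $D_0\rho_0=1$. Each $D_i\rho_i$ is a positive integer, and $D_i\rho_i\le D_{i-1}\rho_{i-1}$ by (10) and (12). So all these integers equal $1$. In particular $\delta_t^2=(L_t-1)\rho_{t-1}$.

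At the last step use the length $R_t-1\ge1$ instead of $R_t$, and then cap. The resulting graph has value exactly $n$. One coefficient of $-K$ is $1+\delta_t/(L_t-1)$, with $0<\delta_t<1$. So the numerical index is at least
$$L_t-1\ge\Pi_{t-1}^{1/2}\ge\exp(2^{t-4})\ge\exp(2^n/n^9).$$

Both capped graphs are trees with all $g_i=0$, in which each $b_i$ is at least the valence of $i$. Their fundamental cycles are therefore reduced, of arithmetic genus zero. The singularities are rational by Artin's criterion. ∎

## 5. Proof of Theorem B

### Compactification

The *shape* of a graph consists of its labelled nodes and its strings, with the lengths forgotten. By Lemma 1, only finitely many shapes occur among graphs of value at most a given $V$.

Fix a shape with $s$ strings. Let $\Lambda\subset\mathbb N^s$ be the set of length vectors of reduced graphs of this shape with value at most $V$. Let $\overline\Lambda$ be its closure in the compact space $(\mathbb N\cup\{\infty\})^s$. For $R\in\overline\Lambda$, let $Q_R$ be the matrix (4) on the nodes, with all strings cut and $1/\infty=0$.

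Choose a graph in $\Lambda$ that agrees with $R$ in the finite coordinates and is very long in the others. Cut those other strings. By Lemma 2 the resulting matrix $A$ is positive definite, and $Q_R$ is its Schur complement on the nodes. Hence $Q_R$ is positive definite, and
$$F(R)=c^TQ_R^{-1}c$$
is continuous on $\overline\Lambda$. If $R$ has $k\ge1$ infinite coordinates, then Lemma 3 applies to the pieces, and $F(R)$ is given by (7).

For a continuous function $F$ on a compact metric space $Z$ we have $F(Z)'\subset F(Z')$. By induction, $F(Z)^{(k)}\subset F(Z^{(k)})$. Derived sets commute with finite unions, and every point of $\overline\Lambda^{(k)}$ has at least $k$ infinite coordinates. So every $\alpha\in S^{(k)}$ equals $F(R)$ for some shape and some $R$ with at least $k$ infinite coordinates.

### The inclusion $\subset$

Let $\alpha\in S^{(k)}$ with $\alpha<k$. By (7), $R$ has exactly $k$ infinite coordinates, $\nu=k+1$, and
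$$\alpha=k-1+\sum_P\varepsilon(P),\qquad\sum_P\varepsilon(P)<1.$$
By Lemma 3 and [CI, Proposition 2.8], an excess in $(0,1)$ equals $1-1/m$ for some $m\ge2$. Such an excess is at least $1/2$, so at most one occurs. Thus $\alpha=k-1/m$ with $m\ge1$.

### The inclusion $\supset$

Let $P$ be an open graph with $c\ne0$ and a single end, at $u$, and suppose $x_u\ne1$. We claim that $v(P)+j\in S^{(j+1)}$ for all $j\ge0$.

For $j=0$, add a tail. For $j\geq1$, every extension of $P$ satisfies the same hypotheses, by (10). By induction, $v(P)+j-\delta^2/L\in S^{(j)}$. Since $\delta\ne0$, letting $R\to\infty$ proves the claim.

For $m\ge2$, let $H_m$ be the chain of $m-2$ $(-2)$-vertices followed by a $(-3)$-vertex $u$ carrying one end. Its matrix is the Cartan matrix of type $A_{m-1}$, and $c=e_u$. Hence
$$v(H_m)=x_u=G_{uu}=1-1/m.\tag{13}$$
The claim gives $k-1/m\in S^{(k)}$ for all $k\ge1$ and $m\ge2$. Letting $m\to\infty$ gives $k\in S^{(k+1)}\subset S^{(k)}$. This also covers the case $m=1$ for $k\ge2$.

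### Order type

The closure $\overline S$ is well ordered, and its increasing enumeration by an ordinal is a homeomorphism. In an ordinal, the least point of the $(k+1)$-st derived set is $\omega^{k+1}$. Since $\min S^{(k+1)}=k$, the set $\overline S\cap[0,k)$ has type $\omega^{k+1}$.

The set $S$ contains all isolated points of $\overline S$, and the non-limit ordinals below $\omega^{k+1}$ again have type $\omega^{k+1}$. So $S\cap[0,k)$ has this type too, and $S$ has type $\omega^\omega$. ∎

## 6. Proof of Theorem C

Join the ends of $H_X$ and $H_Z$ by a string of length $Y-2\ge1$. By (2) and (13), the value $v$ of the resulting chain satisfies
$$2-v=\frac1X+\frac1Z+\frac{(1/X-1/Z)^2}{Y-1/X-1/Z}=\frac{Y(X+Z)-4}{XYZ-X-Z}.\tag{14}$$

Write $n=p+\ell$, so that $p\nmid n$, and put $\alpha_{p,n}=2-1/p-1/n$. Taking $X=p$, $Z=n$ and $Y\to\infty$ shows that $\alpha_{p,n}\in S'$. Capping $H_p$ and $H_n$ shows that $\alpha_{p,n}$ is a sum of two elements of $S$. By Dirichlet's theorem there are infinitely many admissible $\ell$ for each $p$. It remains to prove that $\alpha_{p,n}\notin S$ in the stated range.

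Suppose not. Then for infinitely many odd primes $p$ there are infinitely many admissible $n$ with $\alpha_{p,n}\in S$. Choose reduced graphs with these values. After passing to subsequences, they all have one shape, and their length vectors satisfy
$$R(p,n)\to R(p)\quad(n\to\infty),\qquad R(p)\to R^*\quad(p\to\infty)$$
in $\overline\Lambda$.

We have $F(R(p))=2-1/p$ and $F(R^*)=2$. Hence $R(p)\in\overline\Lambda'$ and $R^*\in\overline\Lambda^{(2)}$. By (7), $R^*$ has two or three infinite coordinates. By Lemma 3(a), each of its pieces has at most two ends.

Discard finitely many $p$, and finitely many $n$ for each remaining $p$. We may then assume that $R(p,n)$ agrees with $R^*$ in every finite coordinate of $R^*$.

**Case 1: two infinite coordinates,** say the first two. Put $Q=Q_{R^*}$ and
$$\delta_i=w_i^TQ^{-1}c,\qquad h_{ij}=w_i^TQ^{-1}w_j,\qquad h=h_{12}.$$
These rational numbers do not depend on $p$ or $n$.

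We claim that $h\ne0$. The pieces form either a path of three pieces or a cycle of two. In the first case, $\pm h$ is an entry of the inverse matrix of the middle piece. In the second case, $\pm h$ is a sum of two such entries, one for each piece. All these entries are positive.

Put $X=R_1(p,n)+h_{11}$ and $Y=R_2(p,n)+h_{22}$. Applying (2) twice gives
$$\frac1p+\frac1n=\frac{\delta_1^2}X+\frac{(\delta_2-h\delta_1/X)^2}{Y-h^2/X}.$$

Since $R(p)\in\overline\Lambda'$ and $R(p)\ne R^*$, exactly one of its coordinates is infinite. We may assume it is the second for infinitely many $p$. For such $p$ and large $n$, the number $X$ is constant and $\delta_1^2/X=1/p$. Thus $\delta_1\ne0$ and
$$Y=n\Bigl(\delta_2-\frac h{p\delta_1}\Bigr)^2+\frac{h^2}{p\delta_1^2}.$$
For large $p$, the numbers $h,\delta_1,n$ are $p$-adic units, while $\delta_2$ and $Y$ are $p$-adic integers. But the right side then has valuation $-2$, a contradiction.

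**Case 2: three infinite coordinates.** By (7) there are four pieces, all of excess zero. By Lemma 3 they are, in order, a $(-2)$-leaf, two $(-3)$-vertices and a $(-2)$-leaf. So our graphs are the chains in (14), and the right side of (14) equals $1/p+1/n$.

Fix $p$ and let $n\to\infty$. Each of $X,Y,Z$ is eventually constant or tends to infinity. At least one tends to infinity. The numbers $X$ and $Z$ do not both do so, since (14) tends to $1/p$.

Suppose that $X$ and $Z$ are constant. Then $1/X+1/Z=1/p$, and $X\ne Z$ because the third term of (14) equals $1/n$. From $(X-p)(Z-p)=p^2$ we get $\{X,Z\}=\{p+1,p(p+1)\}$. Therefore
$$Y-\frac1p=\frac{n(p-1)^2}{p^2(p+1)^2}.$$
The two sides have $p$-adic valuations $-1$ and $-2$, a contradiction.

By symmetry, we may now assume that $X$ is constant and $Z\to\infty$. If $Y$ were constant, the limit of (14) would give $Y(X-p)=1$, which is impossible for $Y\ge3$. So $Y\to\infty$ and $X=p$. Equation (14) then rearranges to
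$$(Z-n)(p^2Y-p-n)=(n-p)^2=\ell^2.$$
Every integer divisor of $\ell^2$ is congruent to $\pm1$ modulo $p^2$. The second factor is congruent to $-2p-1$. As $p$ is odd, this is a contradiction. ∎

## 7. Proof of Theorem D

Let $V$ be a smooth projective variety of dimension $d-1$, and let $L$ be ample on $V$. The cone over $(V,L)$ is resolved by the total space of $L^{-1}$, whose canonical class is the pullback of $K_V+L$. Fulger's formula for cones [Fu, §1.1] gives
$$\operatorname{vol}_\gamma=d\int_0^\infty\operatorname{vol}(K_V+L-tL)\,dt.\tag{15}$$

Let $W$ be the blow-up of $\mathbb P^2$ at ten points $p_1,\dots,p_{10}$, very general subject to $p_1,p_2,p_3$ being collinear. Let $h,e_1,\dots,e_{10}$ be the usual basis of $\operatorname{Pic}W$. The strict transform $\Theta=h-e_1-e_2-e_3$ of the line is a $(-2)$-curve.

**Lemma 4.** *Every rational class $\xi\in K_W^\perp$ with $\xi^2>0$, $\xi\cdot h>0$ and $\xi\cdot\Theta>0$ is ample.*

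*Proof.* First place the points on a smooth cubic with a flex as origin. Take $p_2,\dots,p_{10}$ independent over $\mathbb Z$, and $p_1=-p_2-p_3$. The strict transform $C$ of the cubic is anticanonical, so $\xi\cdot C=0$. The only classes with trivial restriction to $C$ are the multiples of $\Theta$.

By adjunction, every curve of negative self-intersection other than $C$ and $\Theta$ is a $(-1)$-curve $E$. For such a curve, $(E+C)^2=0$. The Hodge index theorem gives $\xi\cdot E=\xi\cdot(E+C)>0$. It also shows that $\xi$ is positive on curves of nonnegative self-intersection. So $\xi$ is nef on this special surface, and hence on the very general surface $W$ [La, Proposition 1.4.14].

Suppose that $\xi\cdot E=0$ for a curve $E$ on $W$. All rational classes near $\xi$ in $K_W^\perp$ are nef, so $E$ is orthogonal to $K_W^\perp$. Thus $E\in|-jK_W|$ for some $j\ge1$.

To see that these systems are empty, keep $p_1,\dots,p_9$ as above and move $p_{10}$ off the cubic. The point $p_1+\dots+p_9$ is not torsion. So the only curve of degree $3j$ with multiplicity at least $j$ at these nine points is $j$ times the cubic, and it misses $p_{10}$. By semicontinuity, $|-jK_W|=\emptyset$. Hence $\xi$ is ample by the Nakai–Moishezon criterion. ∎

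The class $\eta=7h-3e_1-2(e_2+\dots+e_{10})$ satisfies $\eta^2=4$ and $\eta\cdot K_W=\eta\cdot\Theta=0$. It is nef, being a limit of classes from Lemma 4. Let $(x,y)$ run through the infinitely many positive integer solutions of $2x^2-y^2=1$, and put
$$L=x\eta-y\Theta,\qquad N=y\eta-2x\Theta.$$
Then $L$ is ample, and $L^2=2$, $L\cdot N=0$, $N^2=-4$.

Consider the classes
$$\tau L-N=(\tau x-y)\eta+(2x-\tau y)\Theta.$$
For $\tau<y/x$, such a class is negative on $\eta$. For $y/x\le\tau\le2x/y$, the displayed expression is its Zariski decomposition. For $\tau\ge2x/y$, it is nef by Lemma 4. Hence
$$f(\tau):=\operatorname{vol}(\tau L-N)=\begin{cases}0,&\tau\le y/x,\\4(\tau x-y)^2,&y/x\le\tau\le2x/y,\\2\tau^2-4,&\tau\ge2x/y.\end{cases}$$

For $\tau\ge0$, put $f_\infty(\tau)=\max(0,2\tau^2-4)$. Then $f=f_\infty$ outside the interval $(y/x,2x/y)$, which has length $1/(xy)$. Inside it, $f_\infty<f\le4/y^2$.

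The polarized surfaces $(W,L)$ all have the same Hilbert polynomial. By Matsusaka's big theorem they lie in a bounded family. So $a_0L-K_W$ is ample for some integer $a_0>0$ independent of $(x,y)$.

Fix an integer $a$ with $2a\ge3a_0+10$, and put $B=(a-1)L-N-K_W$. Then
$$2B-K_W=3(a_0L-K_W)+2(2L-N)+(2a-3a_0-6)L.$$
The class $2L-N$ is nef because $x\le y$. So $2B-K_W$ is $4L$ plus a nef class, and $2B$ is very ample by Reider's theorem.

Let $\pi:V\to W$ be the double cover branched over a smooth member of $|2B|$. Then $K_V+\pi^*L=\pi^*(aL-N)$. For $d=3$, take the cone over $(V,\pi^*L)$. For $d>3$, let $Z\subset\mathbb P^{d-2}$ be a smooth hypersurface of degree $a+d-2$, so that $K_Z=\mathcal O_Z(a-1)$. Take the cone over $(V\times Z,\ \pi^*L\boxtimes\mathcal O_Z(1))$.

By (15) and the Künneth formula, in both cases
$$\operatorname{vol}_\gamma=\lambda\int_0^a\tau^{d-3}f(\tau)\,d\tau,$$
with $\lambda>0$ independent of $(x,y)$. These numbers are strictly larger than $\lambda\int_0^a\tau^{d-3}f_\infty(\tau)\,d\tau$, and they converge to it. So they contain a strictly decreasing sequence. ∎

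For $d=3$ the values are $4a^3-24a+8(y/x+2x/y)$. They decrease to the irrational number $4a^3-24a+16\sqrt2$.
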